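\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rp}[2]{\mathcal{R}(#1,#2)}
\newcommand{\cp}[2]{\mathcal{C}(#1,#2)}

\begin{document}
\title{\bf Optimizing over 1/2-Well-Supported Nash Equilibria\\ in Bimatrix and Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $\eps$-well-supported Nash equilibrium ($\eps$-WSNE), no player uses an action that earns more than $\eps$ less than a best response. Deligkas, Fasoulakis and Markakis showed how to find a $(\frac12+\delta)$-WSNE of a bimatrix game in polynomial time, for every constant $\delta>0$. We strengthen their theorem in two ways at once. Our algorithm attains the same guarantee in polymatrix games with any fixed number of players. Moreover, for the social welfare or any other nonnegative pairwise objective, its output has at least $\frac34$ of the value of the best Nash equilibrium, minus $\delta$. More generally, it obtains the fraction $\eps(2-\eps)$ with an $(\eps+\delta)$-WSNE, for every $\eps\ge\frac12$. Under the Exponential Time Hypothesis this trade-off is optimal over its whole range: the fraction cannot be increased, no positive fraction is possible for $\eps<\frac12$, and none is possible for any $\eps<1$ in general three-player games. When there is no objective, the same technique gives a $(\sqrt2-1+\delta)$-WSNE for every symmetric bimatrix game, and for every bimatrix game whose two max-min values avoid an explicit window. Inside the window the guarantee is at most $\frac49+\delta$.
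\end{abstract}

\section{Introduction}
Every finite game has a Nash equilibrium~\cite{Nash}, but finding one is PPAD-complete already for two players~\cite{DGP,CDT}. Much effort has therefore gone into approximate equilibria of games with payoffs in $[0,1]$. An $\eps$-Nash equilibrium bounds by $\eps$ the average loss of a player relative to a best response. An $\eps$-well-supported Nash equilibrium ($\eps$-WSNE) imposes this bound on each action that she uses.

For bimatrix games, the polynomial-time guarantee for the second notion went from $\frac23$~\cite{KS} to $0.6608$~\cite{FGSS} and $0.6528$~\cite{CDFFJS}. Deligkas, Fasoulakis and Markakis~\cite{DFM} then obtained $\frac12+\delta$ in time $n^{O(\delta^{-2}\log(1/\delta))}$, matching an earlier bound for symmetric games~\cite{CFJ}. Recently, Liu~\cite{Liu} reached the endpoint $\frac12$ itself. Every constant $\eps>0$ is attainable in quasi-polynomial time~\cite{LMM,KS}, and for small $\eps$ this is necessary under the exponential time hypothesis for PPAD~\cite{Rub16}.

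The theorem of~\cite{DFM} has two limitations besides its constant. First, its proof rests on the two zero-sum games defined by the payoff matrices, and so is specific to two players. Second, it gives no control over which equilibrium is found. For instance, if both payoff matrices are $\mathrm{diag}(1,0)$, the algorithm returns the profile in which both players earn $0$, although another equilibrium pays both of them $1$. We remove both limitations without weakening the guarantee.

\subsection{Our contribution}

\paragraph{Algorithm 1 (main result).}
Take a polymatrix game with a fixed number of players, and an objective such as the average payoff. Let $\OPT$ be the largest value of the objective at an exact Nash equilibrium. For every $\eps\in[\frac12,1]$, Algorithm~1 finds in polynomial time an $(\eps+\delta)$-WSNE of value at least $\eps(2-\eps)\OPT-\delta$ (Theorem~\ref{thm:main}). For two players and $\eps=\frac12$, ignoring the objective, this is the main theorem of~\cite{DFM} with the same running time bound.

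\paragraph{Matching lower bounds.}
Under the Exponential Time Hypothesis (ETH), both the threshold $\frac12$ and the factor $\eps(2-\eps)$ are best possible, even for two players. The restriction to pairwise interactions is also necessary (Theorem~\ref{thm:hard}).

\paragraph{Algorithm 2: below 1/2.}
Without an objective, the threshold $\frac12$ can be crossed in bimatrix games. Algorithm~2 finds a $(\sqrt2-1+\delta)$-WSNE unless one player's max-min value lies in $(\sqrt2-1,\frac12)$ and the other's lies below that interval (Theorem~\ref{thm:below}). In particular, the guarantee $\sqrt2-1\approx0.4142$ holds for all symmetric games. For the remaining games we prove a weaker bound, which is at most $\frac49+\delta$.

\subsection{Further related work}
The closest algorithm to ours is that of Daskalakis, Mehta and Papadimitriou~\cite{DMP} for $\eps$-Nash equilibria. It guesses the payoffs and a constant-size sample of an unknown equilibrium, solves a linear program, and mixes the solution with the sample. We use this scheme, and make it well-supported by confining the linear program to actions that do well against the sample. That small samples preserve the payoff of every sampled action was shown by Czumaj, Fasoulakis and Jurdzi\'nski~\cite{CFJ}. Restricting a player to the support of a max-min strategy comes from~\cite{CDFFJS,DFM}. For $\eps$-Nash equilibria, guarantees below $\frac13$ were recently obtained in~\cite{LL,SJF}; the second of these papers also exploits a strategy that earns well against every opponent.

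In polymatrix games with arbitrarily many players, a $(\frac12+\delta)$-Nash equilibrium can be found in polynomial time~\cite{DFSS}, and so can a $\frac13$-WSNE if each player has two actions~\cite{DFHM}. Constrained approximate equilibria are NP-hard when the number of players is unbounded~\cite{DFS17}.

Hazan and Krauthgamer~\cite{HK} related approximate equilibria of high welfare to the planted clique problem. Austrin, Braverman and Chlamt\'a\v{c}~\cite{ABC} showed that, if planted clique is hard, $\frac12$ is the threshold for finding $\eps$-Nash equilibria as good as the best exact one. Lower bounds under ETH for smaller constants appear in~\cite{BKW,DFS18}. Like those two papers, we combine the free games of~\cite{AIM} with a guessing gadget that goes back to Alth\"ofer~\cite{Alt}.

\section{Preliminaries}

A \emph{polymatrix game} has $k\ge2$ players with at most $n$ actions each, and a nonnegative rational matrix $A^{pq}$ for each ordered pair of distinct players. A \emph{profile} $x=(x_1,\dots,x_k)$ consists of a probability distribution over the actions of each player. The payoff of action $a$ of player $p$ is
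\[
u_p(a,x)=\sum_{q\ne p}(A^{pq}x_q)_a ,
\]
and we assume that it always lies in $[0,1]$. Note that $u_p(a,\cdot)$ is linear in the whole vector $x$ and does not depend on $x_p$. Bimatrix games are the case $k=2$.

\medskip\noindent{\bf Well-supported Nash equilibria.}
Action $a$ is an \emph{$\eps$-best response} of $p$ to $x$ if $u_p(a,x)\ge\max_b u_p(b,x)-\eps$. The profile $x$ is an \emph{$\eps$-WSNE} if, for every $p$, the support $\supp(x_p)$ contains only $\eps$-best responses. The $0$-WSNE are the Nash equilibria. The same definition applies to general normal-form games.

\medskip\noindent{\bf Objectives.}
An \emph{objective} is a function $W(x)=\sum_{p<q}x_p^TW^{pq}x_q$, given by nonnegative rational matrices, such that $W(x)\le1$ for all profiles. Examples are the average payoff of the players and the payoff of a chosen player. An objective is \emph{linear} if it equals $\sum_p c_p^Tx_p$ on all profiles; an example is the probability that a player uses a given set of actions. We write $\OPT$ for the maximum of $W$ over the Nash equilibria.

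\medskip\noindent{\bf Distances.}
The distance between two distributions is their total variation distance. The distance between two profiles is the sum of these distances over the players.

\begin{observation}\label{obs:dist}
If two profiles are at distance at most $\eta$, then $W$ and each $u_p(a,\cdot)$ differ on them by at most $\eta$.
\end{observation}
\begin{proof}
Each of these functions is the expectation of a $[0,1]$-valued function of a random pure profile, and the two product distributions are at distance at most $\eta$.
\end{proof}

\noindent{\bf Sampled profiles.}
A distribution is \emph{$\kappa$-uniform} if its entries are multiples of $1/\kappa$, and a profile is $\kappa$-uniform if all its strategies are. To \emph{sample} $s$ from $x$, we draw $\kappa$ actions from each $x_p$, all independently, and let $s_p$ be the empirical distribution of the draws of player $p$. Throughout, $\eta\le\frac12$ is the reciprocal of an integer and
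\[
\kappa=\lceil 2\eta^{-2}\ln(k/\eta)\rceil .
\]
The next lemma extends the sampling argument of~\cite{CFJ}. Its second profile $x'$ is needed only in Section~\ref{sec:below}.

\begin{lemma}\label{lem:sample}
Let $x,x'$ be profiles and let $s$ be sampled from $x$. Call an action $a$ of player $p$ \emph{good} if $u_p(a,s)\ge u_p(a,x)-\eta$, and \emph{bad} otherwise. With probability at least $1-\eta$, both of the following hold:
\begin{enumerate}
\item every action in the support of $s$ is good;
\item the probabilities that $x_1,\dots,x_k,x'_1,\dots,x'_k$ give to bad actions sum to at most $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By linearity, $u_p(a,s)$ is the average payoff of $a$ against $\kappa$ independent pure profiles drawn from $x$. By Hoeffding's inequality, each fixed action is bad with probability at most $e^{-2\kappa\eta^2}\le(\eta/k)^4$. The set of bad actions of $p$ is independent of her own draws. Since $\kappa\le 2k/\eta^3$, the first property fails with probability at most $k\kappa(\eta/k)^4\le2\eta/k^2$. By Markov's inequality, the second fails with probability at most $2k(\eta/k)^4/\eta=2\eta^3/k^3$. For $k\ge2$ these bounds add up to less than $\eta$.
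\end{proof}

When the second property holds, conditioning every strategy of $x$ (or of $x'$) on the good actions moves that profile by distance at most $\eta$.

\section{The algorithm}

For a fixed $\eps$ and two profiles $s,d$, define
\begin{align*}
\Phi(s,d)&=W\big(\eps s+(1-\eps)d\big)-(1-\eps)^2W(d)\\
&=\eps^2W(s)+\eps(1-\eps)\sum_{p<q}\big(s_p^TW^{pq}d_q+d_p^TW^{pq}s_q\big).
\end{align*}
This function is affine in $d$, and $0\le\Phi(s,d)\le W(\eps s+(1-\eps)d)\le1$.

\begin{tcolorbox}[title={Algorithm 1: An $(\eps+\delta)$-WSNE of high value}]
{\bf Input:} A polymatrix game, an objective $W$, and rationals $\eps\in[\frac12,1]$, $\delta\in(0,1]$.

\smallskip
{\bf 1.} Set $\eta=1/\lceil3/\delta\rceil$.

\smallskip
{\bf 2.} For every $\kappa$-uniform profile $s$ and every $w\in\{0,\eta,2\eta,\dots,1\}^k$:
\begin{itemize}
\item[{\bf(a)}] Let $S_p=\{a: u_p(a,s)\ge w_p-\eta\}$. Discard $(s,w)$ unless $\supp(s_p)\subseteq S_p$ for all $p$.
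\item[{\bf(b)}] By linear programming, maximize $\Phi(s,d)$ over the profiles $d$ with
\[
\supp(d_p)\subseteq S_p\quad\text{and}\quad u_p(a,d)\le w_p+2\eta\qquad\text{for all } p \text{ and } a .
\]
\item[{\bf(c)}] If the program is feasible, record $z=\eps s+(1-\eps)d$.
\end{itemize}
{\bf 3.} Return a recorded profile that maximizes $W$.
\end{tcolorbox}

\begin{theorem}\label{thm:main}
For every fixed $k\ge2$, $\eps\in[\frac12,1]$ and $\delta>0$, Algorithm~1 runs in polynomial time and returns an $(\eps+\delta)$-WSNE $z$ with
\[
W(z)\ge\eps(2-\eps)\,\OPT-\delta .
\]
In particular, for $\eps=\frac12$ it returns a $(\frac12+\delta)$-WSNE of value at least $\frac34\OPT-\delta$.
\end{theorem}

The idea is easiest to see for $\eps=\frac12$, ignoring the errors $\eta$. Suppose that a player earns $v$ in some unknown equilibrium.
\begin{itemize}
\item {\bf The sample bounds payoffs from below.} Every action that we allow her to use earns at least $v$ against $s$. Other actions may earn as much as $1$.
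\item {\bf The linear program bounds payoffs from above.} No action earns more than $v$ against $d$. The actions that she uses may earn as little as $0$.
\item {\bf Equal weights cancel $v$.} Against $(s+d)/2$, her actions earn at least $v/2$ and no action earns more than $(1+v)/2$.
\end{itemize}
The gap is $\frac12$ for every $v$. Hence one mixture serves all the players, and we need no case analysis on whose payoff is high.

\subsection{Proof of Theorem~\ref{thm:main}}
The algorithm solves at most $n^{k\kappa}(1+1/\eta)^k=n^{O(k\delta^{-2}\log(k/\delta))}$ linear programs of polynomial size. Since $3\eta\le\delta$, the theorem follows from the next two lemmas.

\begin{lemma}
Every recorded profile is an $(\eps+2\eta)$-WSNE.
\end{lemma}
\begin{proof}
Fix a player $p$. Every action $b$ satisfies
\[
u_p(b,z)=\eps\, u_p(b,s)+(1-\eps)\,u_p(b,d)\le\eps+(1-\eps)(w_p+2\eta).
\]
Every $a\in\supp(z_p)$ belongs to $S_p$, so $u_p(a,z)\ge\eps\, u_p(a,s)\ge\eps(w_p-\eta)$. The difference is at most $\eps+(1-2\eps)w_p+2\eta$, and this is at most $\eps+2\eta$ because $\eps\ge\frac12$.
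\end{proof}

\begin{lemma}
Some profile $z$ with $W(z)\ge\eps(2-\eps)\OPT-3\eta$ is recorded.
\end{lemma}
\begin{proof}
Let $x$ be a Nash equilibrium with $W(x)=\OPT$, and let $v_p=\max_a u_p(a,x)$. Choose $w$ on the grid with $w_p\le v_p<w_p+\eta$. Sample $s$ from $x$. The strategies $s_p$ are independent and have means $x_p$, so
\[
\mathbb E\,\Phi(s,x)=\big(\eps^2+2\eps(1-\eps)\big)W(x)=\eps(2-\eps)\OPT .
\]
The event of Lemma~\ref{lem:sample}, with $x'=x$, has probability at least $1-\eta$, and $\Phi$ takes values in $[0,1]$. We may therefore fix an outcome $s$ in this event with $\Phi(s,x)\ge\eps(2-\eps)\OPT-\eta$.

A good action $a\in\supp(x_p)$ has $u_p(a,s)\ge v_p-\eta$, and so lies in $S_p$. Thus $(s,w)$ is not discarded. Let $d_p$ be $x_p$ conditioned on the good actions. Then $\supp(d_p)\subseteq S_p$, and Observation~\ref{obs:dist} gives $u_p(a,d)\le v_p+\eta\le w_p+2\eta$ for all $a$. Hence $d$ is feasible. Applying Observation~\ref{obs:dist} to both terms in the definition of $\Phi$, we get $\Phi(s,d)\ge\Phi(s,x)-2\eta$. The optimum of the linear program is at least $\Phi(s,d)$, and the value of the recorded profile is at least this optimum.
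\end{proof}

For a linear objective no factor is lost. In that case $W(\eps s+(1-\eps)d)$ is itself affine in $d$ and can replace $\Phi$. Its expectation at $d=x$ is $\OPT$, so the same proof gives $W(z)\ge\OPT-\delta$.

\section{Matching lower bounds}

We use ETH in the form that 3SAT formulas of size $m$ cannot be decided in time $2^{o(m)}$~\cite{IPZ}.

\begin{theorem}\label{thm:hard}
Assume ETH. In each of the following settings, no polynomial-time algorithm distinguishes instances with $\OPT=1$ from instances with the stated property.
\begin{itemize}
\item[(a)] Bimatrix games, a linear objective, and a constant $\eps<\frac12$: every $\eps$-WSNE has $W=0$.
\item[(b)] Bimatrix games and constants $\frac12\le\eps<1$ and $\eps(2-\eps)<\rho\le1$: every $\eps$-WSNE has $W<\rho$.
\item[(c)] Three-player normal-form games, a linear objective, and a constant $\eps<1$: every $\eps$-WSNE has $W=0$.
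\end{itemize}
\end{theorem}

An algorithm that finds $\eps$-WSNE of higher value on instances with $\OPT=1$ would solve these problems, since we can evaluate $W$ on its output. Our starting point is the following PCP theorem.

\begin{lemma}[Moshkovitz and Raz~\cite{MR}, in the form used in~\cite{AIM}]\label{lem:pcp}
For every constant $\beta>0$ there is a polynomial-time reduction from 3SAT formulas of size $m$ to systems of two-variable constraints over an alphabet of constant size, with the following properties. The constraint graph is bipartite and $D$-regular for a constant $D$, with $N\le m^{1+o(1)}$ variables on each side. If the formula is satisfiable, then so is the system. Otherwise, every assignment satisfies at most a $\beta$ fraction of the constraints.
\end{lemma}

Following~\cite{AIM,BKW}, we turn this system into a matrix by grouping its variables.

\begin{lemma}\label{lem:matrix}
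Fix $\gamma>0$. Given a 3SAT formula of size $m$, we can construct in time $2^{o(m)}$ a $0/1$ matrix $M$ whose rows, and whose columns, are partitioned into $t$ blocks. Here $t=o(m)$ is a power of two that tends to infinity with $m$. Moreover:
\begin{enumerate}
\item if the formula is satisfiable, $M$ has an all-ones submatrix with one row from each row block and one column from each column block;
\item otherwise, $x^TMy\le\gamma^4$ for all nonnegative $x,y$ that put mass at most $1/t$ on each block.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pcp} with $\beta=\gamma^4/4$. By taking disjoint copies we may assume $N\ge m$. Let $t$ be the largest power of two not exceeding $N^{1/5}$. Split the left variables evenly into groups $P_1,\dots,P_t$, so that $N/(2t)\le|P_i|\le2N/t$. Split the right variables into $Q_1,\dots,Q_t$ using a pairwise independent hash function.

The number of constraints between $P_i$ and $Q_j$ has mean $\mu_i=D|P_i|/t\ge DN/(2t^2)$ and variance at most $D\mu_i$. By Chebyshev's inequality, it is below $\mu_i/2$ with probability at most $8t^2/N$. Likewise, $|Q_j|>2N/t$ with probability at most $t/N$. For large $N$ we have $8t^4/N+t^2/N<1$. So, by trying a polynomial-size family of hash functions, we find one for which all groups have size at most $2N/t$ and every pair $(P_i,Q_j)$ carries at least a $1/(4t^2)$ fraction of the $DN$ constraints.

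Row block $i$ consists of the assignments to $P_i$, and column block $j$ of the assignments to $Q_j$. An entry is $1$ if the two assignments satisfy all constraints between their groups. The matrix has size $2^{O(N^{4/5})}=2^{o(m)}$, and the first claim is immediate.

For the second claim, increase $x$ and $y$ until every block has mass exactly $1/t$. Then draw one element of each block independently, in proportion to its mass. This yields a random assignment, and $x^TMy$ is the expected fraction of pairs $(P_i,Q_j)$ whose constraints are all satisfied. That fraction never exceeds $4\beta=\gamma^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\gamma$ be a sufficiently small constant of the form $2^{-r}$, and take $M$ from Lemma~\ref{lem:matrix}. For large $m$, the number $\gamma t$ is an integer. The rows and columns of $M$ are called \emph{main} actions. In each game below a player has at most $4^t+1$ other actions, so the game has size $2^{o(m)}$. It therefore suffices to show that satisfiable formulas give $\OPT=1$ and unsatisfiable ones give the stated property.

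For a satisfiable formula, the \emph{planted} strategies are the uniform distributions on the rows and on the columns of the all-ones submatrix.

Given a strategy $x$, call a block \emph{heavy} if $x$ puts mass more than $1/(\gamma t)$ on it. There are at most $\gamma t$ heavy blocks. Let $h_x$ be their total mass. Let $x^\ell$ be the restriction of $x$ to the main actions in the other blocks, and let $\ell_x$ be its mass. We use the same notation for $y$. For an unsatisfiable formula, Lemma~\ref{lem:matrix} applied to $\gamma x^\ell$ and $\gamma y^\ell$ gives
\begin{equation}\label{eq:light}
(x^\ell)^TMy^\ell\le\gamma^2 .
\end{equation}

\noindent{\bf Part (a).} Take $4\gamma\le1-2\eps$. Besides her main actions, each player has a \emph{guess} for every set of $t/2$ blocks of her opponent. If both play main actions $i,j$, both earn $M_{ij}/2$. If both guess, both earn $1$. If a guess meets a main action, the main action earns $0$, and the guess earns $1$ if it contains the block of that action and $0$ otherwise. The objective is the probability that the row player uses a main action.

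Against a planted strategy, every planted action and every guess earns $\frac12$, and no action earns more. Hence $\OPT=1$ for a satisfiable formula.

Now let the formula be unsatisfiable and let $(x,y)$ be an $\eps$-WSNE. Consider the guess that contains the heavy blocks of $y$ and is filled up with the most probable remaining blocks. It covers at least a $\frac12-\gamma$ fraction of the mass $\ell_y$, so it earns at least $1-\ell_y/2-\gamma$. A main row $i$ earns at most $\frac12\big(1-\ell_y+(My^\ell)_i\big)$. Comparing the two, every main row $i\in\supp(x)$ satisfies
\[
(My^\ell)_i\ge1-2\eps-2\gamma\ge2\gamma .
\]
Suppose that $x$ uses a main row. Then $\ell_y\ge2\gamma$, so $y$ uses a main column, and the symmetric argument gives $\ell_x\ge2\gamma$. It follows that $(x^\ell)^TMy^\ell\ge2\gamma\ell_x\ge4\gamma^2$, which contradicts~\eqref{eq:light}. Hence $W(x,y)=0$.

\medskip\noindent{\bf Part (b).} Take $\gamma<\min\{1-\eps,\ \rho-\eps(2-\eps)\}$. Guesses are now sets of $\gamma t$ blocks. A main action always earns $\gamma$. A guess earns $1$ against a main action in one of its blocks, and $0$ otherwise. The objective is $M$ on pairs of main actions and $0$ elsewhere. Against a planted strategy all actions earn $\gamma$, so $\OPT=1$ for a satisfiable formula.

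For an unsatisfiable formula, let $(x,y)$ be an $\eps$-WSNE with $W(x,y)>0$. Both players use main actions, and each has a guess that covers all heavy blocks of the other. Hence $h_x,h_y\le\eps+\gamma$. Using~\eqref{eq:light} and $\ell_x\le1-h_x$, $\ell_y\le1-h_y$, we get
\begin{align*}
W(x,y)&\le h_xh_y+h_x\ell_y+\ell_xh_y+\gamma^2\le1-(1-h_x)(1-h_y)+\gamma^2\\
&\le1-(1-\eps-\gamma)^2+\gamma^2\le\eps(2-\eps)+\gamma<\rho .
\end{align*}

\noindent{\bf Part (c).} Take $\gamma^2+2\gamma<1-\eps$. The first two players choose a row $i$ and a column $j$ of $M$, and always earn $0$. The third player may \emph{pass} and earn $2\gamma$, or guess $\gamma t$ row blocks and $\gamma t$ column blocks. A guess earns $1$ if $M_{ij}=0$ or if it contains the block of $i$ or of $j$; otherwise it earns $0$. The objective is the probability of passing.

Against the planted strategies every guess earns at most $2\gamma$, so $\OPT=1$ for a satisfiable formula. For an unsatisfiable formula, a guess covering all heavy blocks earns at least $1-\gamma^2$ by~\eqref{eq:light}. Hence passing is never an $\eps$-best response.
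\end{proof}

\section{An algorithm below 1/2}\label{sec:below}

We now drop the objective and consider an $n\times n$ bimatrix game $(R,C)$. For nonnegative vectors $x,y$ we write $\rp xy=x^TRy$ and $\cp xy=x^TCy$, and $e_i$ is the $i$-th unit vector. The max-min values are
\[
v_R=\max_x\min_j\rp x{e_j}\qquad\text{and}\qquad v_C=\max_y\min_i\cp{e_i}y,
\]
where $x,y$ range over mixed strategies. By exchanging the players we may assume $v_R\le v_C$. Let $\alpha=\sqrt2-1$, so that $\alpha^2+2\alpha=1$.

Besides a sample and the solution of a linear program, each strategy will have a third part. This part is supported on a set so small that we can enumerate all strategies on it, up to a small distance. Unlike a sample, it is then accurate for \emph{every} action of the opponent. The small sets come from the multiplicative weights method.

\begin{lemma}[Freund and Schapire~\cite{FS}]\label{lem:safe}
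In deterministic polynomial time we can find a set $I$ of rows and a set $J$ of columns, each of size at most $m=O(\eta^{-2}\log n)$, such that for all mixed strategies $x,y$,
\[
\max_{i\in I}\rp{e_i}y\ge v_R-\eta\qquad\text{and}\qquad\max_{j\in J}\cp x{e_j}\ge v_C-\eta .
\]
\end{lemma}

\begin{tcolorbox}[title={Algorithm 2: A WSNE below $\frac12$ in bimatrix games}]
{\bf Input:} A bimatrix game $(R,C)$ and a rational $\delta\in(0,1]$.

\smallskip
{\bf 1.} Set $\eta=1/\lceil8/\delta\rceil$ and compute $I,J$ by Lemma~\ref{lem:safe}.

\smallskip
{\bf 2.} Let $X$ be the set of vectors $a_0x_0+a_1x_s$, where $(a_0,a_1,a_2)$ is a $(3/\eta)$-uniform distribution, $x_0$ is an $(m/\eta)$-uniform strategy on $I$, and $x_s$ is a $\kappa$-uniform strategy. Define $Y$ in the same way from $J$.

\smallskip
{\bf 3.} For every $x'\in X$, $y'\in Y$ and $L_R,L_C\in\{0,\eta,\dots,1\}$:
\begin{itemize}
\item[{\bf(a)}] Minimize $\max_i\rp{e_i}{y'+y''}$ over the $y''\ge0$ such that $y'+y''$ is a mixed strategy, $\supp(y'')\subseteq\{j:\cp{x'}{e_j}\ge L_C\}$, and $\rp{e_i}{y'+y''}\ge L_R$ for all $i\in\supp(x')$.
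\item[{\bf(b)}] Solve the same linear program with the players exchanged, obtaining $x''$.
\item[{\bf(c)}] If both programs are feasible, record $(x'+x'',y'+y'')$.
\end{itemize}
{\bf 4.} Return a recorded profile that is an $\eps$-WSNE for the smallest $\eps$.
\end{tcolorbox}

\begin{theorem}\label{thm:below}
For every constant $\delta>0$, Algorithm~2 runs in polynomial time and returns an $(\eps^*+\delta)$-WSNE, where
\[
\eps^*=\begin{cases}
\min\{v_C,\ 2\sqrt{v_C}\,(1-\sqrt{v_C})\}&\text{if } v_R<\sqrt2-1<v_C<\frac12,\\[2pt]
\sqrt2-1&\text{otherwise.}
\end{cases}
\]
We have $\eps^*=\sqrt2-1$ for every symmetric game, and $\eps^*\le\frac49$ for every game.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:below}}
There are at most $\binom{m/\eta+m}{m}\le(e+e/\eta)^m$ strategies on $I$ that are $(m/\eta)$-uniform, and likewise on $J$. Hence $X$ and $Y$ have size $n^{O(\eta^{-2}\log(1/\eta))}$, and the running time is polynomial.

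For correctness, we describe an object whose mere existence makes the algorithm succeed. Take mixed strategies $x_0,x,y_0,y$ with $\supp(x_0)\subseteq I$ and $\supp(y_0)\subseteq J$, and distributions $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$. The three weights correspond to the enumerated part, the sample, and the solution of the linear program. Put
\[
U=b_1+\max_i\rp{e_i}{b_0y_0+b_2y},\qquad V=a_1+\max_j\cp{a_0x_0+a_2x}{e_j}.
\]
We call these data an \emph{$\eps$-template} if
\begin{align}
\rp{e_i}{b_0y_0+(b_1+b_2)y}&\ge U-\eps&&\text{for all } i\in\supp(a_0x_0+a_1x),\label{t1}\\
\rp{e_i}{b_0y_0+b_1y}&\ge U-\eps&&\text{for all } i\in\supp(a_2x),\label{t2}\\
\cp{a_0x_0+(a_1+a_2)x}{e_j}&\ge V-\eps&&\text{for all } j\in\supp(b_0y_0+b_1y),\label{t3}\\
\cp{a_0x_0+a_1x}{e_j}&\ge V-\eps&&\text{for all } j\in\supp(b_2y).\label{t4}
\end{align}
A row satisfying the inequality in~\eqref{t2} also satisfies the one in~\eqref{t1}, and similarly for columns. Strategies that receive weight zero are arbitrary, and we leave them unspecified.

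\begin{lemma}\label{lem:round}
If an $\eps$-template exists, then Algorithm~2 records an $(\eps+7\eta)$-WSNE.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sample} to the profiles $(x,y)$ and $(x_0,y_0)$, and fix a sample $(x_s,y_s)$ of $(x,y)$ with both properties. Condition $x,y,x_0,y_0$ on the good actions, obtaining $\tilde x,\tilde y,\tilde x_0,\tilde y_0$.

Any distribution on $r$ points is within distance $\eta$ of an $(r/\eta)$-uniform one with no larger support: round every entry down and give the remainder to one point of the support. Round $\tilde x_0,\tilde y_0,a,b$ in this way to $\bar x_0,\bar y_0,\bar a,\bar b$. Set
\[
x'=\bar a_0\bar x_0+\bar a_1x_s,\quad x''=\bar a_2\tilde x,\qquad
y'=\bar b_0\bar y_0+\bar b_1y_s,\quad y''=\bar b_2\tilde y .
\]
Then $x'\in X$ and $y'\in Y$, and all four vectors use only good actions. The distances from $\bar y_0$ to $y_0$, from $\tilde y$ to $y$, and from $\bar b$ to $b$ are at most $2\eta$, $\eta$ and $\eta$, respectively. Therefore
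\begin{align*}
\rp{e_i}{y'+y''}&\le U+3\eta&&\text{for every row } i,\\
\rp{e_i}{y'+y''}&\ge\rp{e_i}{b_0y_0+(b_1+b_2)y}-3\eta&&\text{for every good row } i,\\
\rp{e_i}{y'}&\ge\rp{e_i}{b_0y_0+b_1y}-3\eta&&\text{for every good row } i,
\end{align*}
and the analogous bounds hold for columns.

Let $L_R$ be the largest grid value not exceeding $\max\{0,U-\eps-3\eta\}$, and define $L_C$ from $V$ in the same way. By~\eqref{t1}--\eqref{t4}, the vectors $y''$ and $x''$ are feasible in Steps 3(a) and 3(b). So a profile is recorded for this choice, and in it no row earns more than $U+3\eta$. By the constraints of the two programs, every row in its support earns at least $L_R\ge U-\eps-4\eta$. The same holds for the columns, with $V$ in place of $U$.
\end{proof}

It remains to construct templates. The first two correspond to the low-payoff and high-payoff arguments of~\cite{DFM}.

\begin{lemma}\label{lem:easy}
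\begin{enumerate}
\item There is a $v_C$-template.
\item Suppose that every row in $\supp(x)$ is an $\eps$-best response to $y$, and every column in $\supp(y)$ earns at least $1-\eps$ against $x$. Then there is an $\eps$-template. The same holds with the players exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, the minimax theorem gives $x,y$ with $\max_i\rp{e_i}y=v_R$ and $\max_j\cp x{e_j}=v_C$. With $a=b=(0,0,1)$ we have $U,V\le v_C$, so all conditions hold. For the second claim, take $a=(0,1,0)$ and $b=(0,0,1)$. Then $U=\max_i\rp{e_i}y$ and $V=1$. Conditions~\eqref{t1} and~\eqref{t4} are the hypotheses, and the other two are vacuous.
\end{proof}

The other two templates come from Nash equilibria of auxiliary finite games. These equilibria are used only in the analysis.

\begin{lemma}\label{lem:both}
If $v_R,v_C\ge\alpha$, then there is an $(\alpha+\eta)$-template.
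\end{lemma}
\begin{proof}
Consider four agents who choose $x_0$ on $I$, $x$, $y_0$ on $J$, and $y$. Their payoffs are, respectively,
\[
\rp{x_0}{\alpha^2y_0+2\alpha y},\quad\rp x{\alpha y_0+y},\quad\cp{\alpha^2x_0+2\alpha x}{y_0},\quad\cp{\alpha x_0+x}y .
\]
Take a Nash equilibrium, and let $P=\max_i\rp{e_i}{\alpha y_0+y}$ and $Q=\max_j\cp{\alpha x_0+x}{e_j}$. Every $i\in\supp(x)$ has $\rp{e_i}y\ge P-\alpha$. Since no row earns more than $P$ against $y$, each such row is an $\alpha$-best response to $y$. Likewise, every $j\in\supp(y)$ earns at least $Q-\alpha$ against $x$ and is an $\alpha$-best response to $x$. If $P\ge1$ or $Q\ge1$, Lemma~\ref{lem:easy} therefore gives an $\alpha$-template.

Otherwise, take $a=b=(\alpha^2,\alpha,\alpha)$. Then $U=\alpha+\alpha P<2\alpha$. Each row in $\supp(x)$ has $\rp{e_i}{b_0y_0+b_1y}=\alpha P=U-\alpha$. Each row in $\supp(x_0)$ is best within $I$ against the mixed strategy $\alpha^2y_0+2\alpha y$. By Lemma~\ref{lem:safe}, it earns at least $\alpha-\eta\ge U-\alpha-\eta$ against that strategy. This proves~\eqref{t1} and~\eqref{t2}, and the conditions for the columns are symmetric.
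\end{proof}

\begin{lemma}\label{lem:one}
If $\sigma\in[\alpha,\frac12]$ and $v_C\ge\sigma$, then there is a $\big(2\sqrt\sigma(1-\sqrt\sigma)+\eta\big)$-template.
\end{lemma}
\begin{proof}
Put $\theta=\sqrt\sigma$ and $\eps=2\theta(1-\theta)$. On the given range, $\eps$ decreases with $\sigma$ and equals $\alpha$ at $\sigma=\frac12$. Hence $\eps\ge\alpha$, and $\theta\ge\sqrt\alpha>1-\alpha\ge1-\eps$.

Consider three agents. The first chooses $x$. The second chooses $y_0$ on $J$ and earns $\cp x{y_0}$. The third either stays idle and earns $\theta$, or picks a column $j$ and earns $\cp x{e_j}$. Write the probabilities that she gives to the columns as $\lambda y$, where $\lambda\in[0,1]$ and $y$ is a mixed strategy. The first agent earns $\rp x{\alpha y_0+\lambda y}$. Take a Nash equilibrium of this finite game, and let $Q=\max_j\cp x{e_j}$.

If $Q>\theta$, then $\lambda=1$. As in the previous proof, the rows in $\supp(x)$ are $\alpha$-best responses to $y$. The columns in $\supp(y)$ earn $Q>1-\eps$, so Lemma~\ref{lem:easy} applies.

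If $Q\le\theta$, take $a=(0,\theta,1-\theta)$ and $b=(\alpha,\lambda,\lambda)/(\alpha+2\lambda)$. Since $b_1=b_2$, every $i\in\supp(x)$ has $\rp{e_i}{b_0y_0+b_1y}=U-b_1$. Moreover $b_1\le1/(\alpha+2)=\alpha\le\eps$, which proves~\eqref{t1} and~\eqref{t2}. For the columns,
\[
V=\theta+(1-\theta)Q\le2\theta-\theta^2=\sigma+\eps .
\]
By Lemma~\ref{lem:safe}, every $j\in\supp(y_0)$ has $\cp x{e_j}\ge\sigma-\eta$. If $\lambda>0$, every $j\in\supp(y)$ is at least as good as staying idle, so $\cp{a_1x}{e_j}\ge\theta^2=\sigma$. If $\lambda=0$, then $y$ has weight zero. This proves~\eqref{t3} and~\eqref{t4} with parameter $\eps+\eta$.
\end{proof}

We can now finish the proof. If $v_C\le\alpha$, use Lemma~\ref{lem:easy}. If $v_R\ge\alpha$, use Lemma~\ref{lem:both}. If $v_C\ge\frac12$, use Lemma~\ref{lem:one} with $\sigma=\frac12$. In the remaining case, use the better of Lemma~\ref{lem:easy} and Lemma~\ref{lem:one} with $\sigma=v_C$. We always obtain an $(\eps^*+\eta)$-template, so by Lemma~\ref{lem:round} the output is an $(\eps^*+8\eta)$-WSNE, and $8\eta\le\delta$.

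A symmetric game has $v_R=v_C$, so $\eps^*=\alpha$. Finally, on $(\alpha,\frac12)$ the function $v$ increases and $2\sqrt v(1-\sqrt v)$ decreases, and both equal $\frac49$ at $v=\frac49$. Hence $\eps^*\le\frac49$. \qed

\section{Discussion}
Mixing a sample of an equilibrium with the solution of one linear program extends the guarantee $\frac12+\delta$ to polymatrix games with a fixed number of players. Under ETH, it also attains the best possible trade-off with a pairwise objective. Three questions remain open.
\begin{itemize}
\item Is $\sqrt2-1+\delta$ attainable in every bimatrix game? We have not proved this when $v_R<\sqrt2-1<v_C<\frac12$. Our bound is weakest at $v_C=\frac49$, where only the column player has a useful max-min strategy.
\item Without an objective, can one go below $\frac12$ in polymatrix games with a fixed number $k\ge3$ of players, or below $1$ by a constant in general three-player games? Theorem~\ref{thm:hard} excludes neither.
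\item The objective in Theorem~\ref{thm:hard}(b) is not the social welfare. For welfare alone, a factor larger than $\frac34$ may be possible at $\eps=\frac12$.
\end{itemize}

\end{document}
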